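# Minimum Inner Dilatation on Circular Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehring and Väisälä computed the outer coefficient of quasiconformality of a convex circular cone in 1965, and left the inner coefficient open. We determine the inner coefficient exactly, in every dimension $n\ge3$, for all convex circular cones sufficiently close to a half-space. The same theorem gives the outer coefficient of the nearby nonconvex cones. For $n=3$ the inner coefficient is a root of an explicit polynomial of degree nine.

## 1. Introduction

Suppose that a domain $\Omega\subset\mathbb R^n$, $n\ge3$, is to be mapped onto a half-space with as little distortion of shape as possible. Liouville's theorem usually rules out a conformal map. For a quasiconformal map $f$, with Jacobian $J$ and least singular value $l(Df)$, the standard measures of distortion are the *inner* and *outer dilatations*
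$$K_I(f):=\operatorname{ess\,sup}\frac{|J|}{l(Df)^n},\qquad K_O(f):=\operatorname{ess\,sup}\frac{|Df|^n}{|J|}=K_I(f^{-1}).$$
Their infima over maps of $\Omega$ onto a half-space are the *coefficients of quasiconformality* $K_I(\Omega)$ and $K_O(\Omega)$. Very few of these numbers are known.

**Example 1.** A dihedral wedge of angle $\alpha<\pi$ in $\mathbb R^3$ is opened to a half-space by multiplying the angular coordinate by $\pi/\alpha$. Gehring and Väisälä [3] showed that this map minimises $K_I$, so the inner coefficient is $\pi/\alpha$. (The dilatations in [3] are the square roots of ours.)

**Example 2.** Let $C_\alpha$ be the cone of nonzero vectors making an angle less than $\alpha$ with $e_n$, so that $C_{\pi/2}$ is a half-space. For $n=3$ and $\alpha<\pi/2$, the coefficient $K_O(C_\alpha)$ is computed in [3]. For the inner coefficient that paper gives only the bounds
$$(1+\cos\alpha)^{1/3}\le K_I(C_\alpha)\le(1+\cos\alpha)^{1/2}.$$
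These differ already at first order in $\pi/2-\alpha$.

Hag and Vamanamurthy [5] found the least *outer* dilatation of a map from a cone onto a wider cone in all dimensions. Extremal mappings of cones are also studied by Taari [8]. The inner coefficient of a convex cone was still undetermined when [4] was written, and I know of no later determination for any angle $\alpha<\pi/2$.

Theorem 1 below gives the least *inner* dilatation of a map from a cone onto a wider cone, when both are close to a half-space. With [3], [5], both coefficients are then known for all cones $C_\alpha$ with $\alpha$ in an interval about $\pi/2$. This does not settle the problem for all angles. The interval comes from a compactness argument and is not explicit, and for narrower cones we prove only an upper bound, for $n=3$, in §8.

## 2. Extremal Mappings

Write $x=e^z(\omega\sin u,\cos u)$, where $\omega$ lies in the unit sphere $S:=S^{n-2}$, of volume $|S|$. Dilatations are conformally invariant, so we use the metric
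$$|dx|^2/|x|^2=du^2+r^2d\omega^2+dz^2,\qquad r:=\sin u,$$
with volume element $dV=r^{n-2}du\,d\omega\,dz$. Then $C_\alpha=\{u<\alpha\}$. Put $A(u):=\int_0^u\sin^{n-2}t\,dt$.

The function $nA(u)-\sin^{n-1}u/\cos u$ has derivative $\sin^{n-2}u\,(1-\tan^2u)$. It therefore has exactly one zero $a_n$ in $(0,\pi/2)$. This zero is simple, and
$$nA(a_n)\cos a_n=\sin^{n-1}a_n,\qquad a_n>\pi/4.\tag{1}$$

Given $\alpha<\beta$, consider the following equations for $K,a,b$, in which $c:=K\sin\beta/\sin\alpha$:
$$\sin b=c\sin a,\qquad A(b)=Kc^{n-1}A(a),\qquad c(\cot b-\cot\beta)=K(\cot a-\cot\alpha).\tag{2}$$
A solution defines a map $F(u,\omega,z):=(\Phi(u),\omega,cz)$ of $C_\alpha$ onto $C_\beta$, where
$$\begin{aligned}A(\Phi(u))&=Kc^{n-1}A(u)&&\text{for }0\le u\le a,\\ c(\cot\Phi(u)-\cot\beta)&=K(\cot u-\cot\alpha)&&\text{for }a\le u\le\alpha.\end{aligned}\tag{3}$$

**Theorem 1.** *For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. For $\pi/2-\varepsilon_n<\alpha<\beta<\pi/2+\varepsilon_n$, equations (2) have a solution $(K,a,b)$, analytic in $(\alpha,\beta)$, which tends to $(1,a_n,a_n)$ as $\alpha,\beta\to\pi/2$. For this solution $K_I(F)=K$, and every quasiconformal map $f$ of $C_\alpha$ onto $C_\beta$ fixing the boundary points $0$ and $\infty$ satisfies*
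$$K_I(f)\ge K.$$

Denote this value of $K$ by $K(\alpha,\beta)$. When one of the cones is a half-space, the condition at $0$ and $\infty$ can be arranged by a Möbius transformation. Using the expansion in Lemma 1 below, we obtain:

**Corollary 1.** *For $0<\varepsilon<\varepsilon_n$,*
$$K_I(C_{\pi/2-\varepsilon})=K(\pi/2-\varepsilon,\pi/2),\qquad K_O(C_{\pi/2+\varepsilon})=K(\pi/2,\pi/2+\varepsilon).$$
*Both equal $1+\varepsilon\sin a_n\cos a_n+O(\varepsilon^2)$.*

**Example 3.** For $n=3$ we have $a_3=\pi/3$, so $K_I(C_{\pi/2-\varepsilon})=1+\frac{\sqrt3}{4}\varepsilon+O(\varepsilon^2)$. The bounds of Example 2 have slopes $1/3$ and $1/2$, so neither is sharp.

The construction of $F$ in §3 is elementary, and no priority is claimed for it. The substance of Theorem 1 is the lower bound, where $f$ need be neither symmetric nor smooth.

The difficulty is that $F$ stretches least along rays where $u<a$, and least along the spheres about the axis where $u>a$. For a competitor $f$ the interface between these two regions moves. An energy comparison on the two regions (§5) then leaves an error of the wrong sign, quadratic in the displacement of the interface.

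We show that this error is smaller than the convexity gain in the same comparison. After some preliminaries in §4 and the comparison in §5, a count of crossings in §6 shows that overhangs of the interface are negligible. In §7 two conservation laws control the remaining displacement. Finally, §8 treats $n=3$.

Limiting the radial exponent by means of the boundary map is an idea from [3]. Energies and linking numbers of divergence-free fields were applied to quasiconformal problems by Freedman and He [1].

## 3. The Symmetric Mapping

**Lemma 1.** *For $(\alpha,\beta)$ near $(\pi/2,\pi/2)$ and $\varepsilon:=\beta-\alpha$, equations (2) have a solution with $K=1+\varepsilon k$ and $b=a+\varepsilon d$. Here $a,d,k$ are analytic in $(\alpha,\beta)$, with values $a_n,\ \sin^2a_n,\ \sin a_n\cos a_n$ at $(\pi/2,\pi/2)$.*

**Proof:** After this substitution the equations hold identically when $\varepsilon=0$, so they remain analytic on division by $\varepsilon$. At $\alpha=\beta=\pi/2$ the divided equations are
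$$d\cos a=k\sin a,\qquad d\sin^{n-2}a=nkA(a),\qquad d=\sin^2a.$$
The first and third determine $d$ and $k$ in terms of $a$. The second then becomes the equation in (1), whose root is simple. The implicit function theorem applies. ∎

**Lemma 2.** *Suppose (2) holds with $K>1$, $0<a<b<\pi/2$, $a<\alpha<\beta<\pi$ and $\alpha-a<\pi/2$. Then $K_I(F)=K$.*

**Proof:** The singular values of $DF$ are $\Phi'$, $c$ and $h:=\sin\Phi/\sin u$, the last with multiplicity $n-2$. Note that $h'\sin u=\Phi'\cos\Phi-h\cos u$.

On $(0,a]$ we have $\Phi>u$ and $\Phi'h^{n-2}=Kc^{n-1}$. Hence $\Phi'/h=B(\Phi)/B(u)$, where
$$B(u):=\frac{A(u)}{\sin^{n-1}u}=\int_0^1\frac{t^{n-2}\,dt}{\sqrt{1-t^2\sin^2u}}.$$
On $(0,\pi/2)$, $B$ is strictly increasing and $B(u)\cos u$ is strictly decreasing. So $h'<0$ and $\Phi'\ge h\ge h(a)=c$. The least singular value is $c$, and $J/c^n=K$.

On $[a,\alpha]$ we have $\Phi'=Kh^2/c$. Thus $\Phi'$ is continuous at $a$, and $h'(a)<0$. Also $h(\alpha)=c/K=\Phi'(\alpha)$, so $h'(\alpha)<0$. By (3), $h^{-2}$ is a quadratic form in $(\cos u,\sin u)$, and its derivative is a sinusoid in $2u$. This derivative is positive at both ends of an interval shorter than $\pi/2$, hence throughout. So $c/K\le h\le c$ and $\Phi'\ge h$. The least singular value is $h$, and $J/h^n=K$. ∎

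## 4. Nearly Conformal Mappings

Until the end of §7, $(K,a,b)$ is the solution of Lemma 1, and $f:C_\alpha\to C_\beta$ fixes $0,\infty$ and has $K':=K_I(f)\le K$. We must show that $K'=K$. After a reflection, $f$ preserves orientation. Put $g:=f^{-1}$, $U:=u\circ f$ and $Z:=z\circ f$. Standard facts about quasiconformal maps are taken from [9].

We work on $\Omega_L:=\{u<\alpha,\ 0<z<L\}$ with $L$ large, using these conventions:

- $o(1)$ tends to $0$ as $\alpha,\beta\to\pi/2$, uniformly in $f$ and $L$;
- $O(1)$ is bounded as $L\to\infty$, for fixed $f$;
- $C$ denotes positive constants depending only on $n$.

**Lemma 3.** *Let $h_j$ be orientation-preserving quasiconformal maps of $\mathbb R^n$ with $K_I(h_j)\to1$, $h_j(0)=0$ and $|h_j(e_n)|=1$. Then a subsequence converges to a rotation, locally uniformly and in $W^{1,n}_{\rm loc}$.*

**Proof:** Locally uniform convergence follows from normality and Liouville's theorem. On a Euclidean ball $B$,
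$$\int_B|Dh_j|^n\le K_O(h_j)\,|h_j(B)|\to|B|.$$
So the derivatives converge weakly in $L^n(B)$. The Hilbert–Schmidt norm is at most $\sqrt n$ times the operator norm, with equality for rotations. Hence the $L^n$ Hilbert–Schmidt norms converge too, and uniform convexity gives strong convergence. ∎

Rescale $u$ linearly to identify both cones with the half-space. The Euclidean derivatives of these identifications tend uniformly to the identity. By reflection, $f$ and $g$ become maps of $\mathbb R^n$ with dilatation $1+o(1)$.

By Lemma 3, on every slab $|z-z_0|\le2$ each of $f,g$ is within $o(1)$ of a map $(u,\omega,z)\mapsto(u,R\omega,z+z_1)$ with $R\in SO(n-1)$. In particular $U-u=o(1)$. Set
$$T:=\{U<b\},\qquad E:=\{U>b\}.$$
These sets fill $C_\alpha$ up to measure zero, and for some $\delta=o(1)$,
$$\{u\le a-\delta\}\subset T\subset\{u<a+\delta\}.\tag{4}$$
Compose $f$ with a dilation so that $Z=0$ at the point $z=0$ of the axis. Let $L'$ be the value of $Z$ at the point $z=L$ of the axis. Then
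$$\{1<Z<L'-1\}\subset\Omega_L\subset\{-1<Z<L'+1\}.\tag{5}$$
Also, $\omega\circ g$ has degree one on every sphere $\{u\}\times S\times\{z\}$ with $b\le u\le\beta$.

We use the following theorem, due to Gehring and Väisälä [3] for $n=3$ and to Gehring [2] in general: *the boundary map of a quasiconformal map between half-spaces is quasiconformal in dimension $n-1$, and its outer dilatation is at most that of the map.*

**Lemma 4.** $L'/c\le(K'/K)L+O(1)$.

**Proof:** The boundary map $g_*$ of $g$ is quasiconformal, so it has a nonsingular derivative almost everywhere. At such a point, blow-ups of $g$ subconverge to a map between the tangent half-spaces. The limit has outer dilatation at most $K'$ and boundary values $Dg_*$. So $K_O(g_*)\le K'$.

On almost every sphere $\{\beta\}\times S\times\{z\}$, the degree condition gives $\int|Dg_*|^{n-2}\ge|S|\sin^{n-2}\alpha$. By Hölder's inequality,
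$$\int|Dg_*|^{n-1}\ge|S|\sin^{n-1}\alpha/\sin\beta.$$
Integrate over $1<z<L'-1$ and use (5). This gives
$$(L'-2)\sin^{n-1}\alpha/\sin\beta\le K'L\sin^{n-2}\alpha,$$
as required. ∎

## 5. Comparison of Energies

Define a vector field $y$ and a 2-form $X$ on $C_\alpha$ by
$$y:=1_T\,\frac{J\,(Df)^{-1}\partial_z}{Kc^{n-1}},\qquad X:=1_E\,\frac{dU\wedge dZ}{K\sin^2U}.$$
Since $l(Df)^n\ge J/K$,
$$|y|^{n/(n-1)}\le\frac{J}{Kc^n},\qquad |X|^{n/2}\le\frac{J}{K\sin^nU}.\tag{6}$$

Both fields satisfy conservation laws. Let $\zeta$ be Lipschitz and equal to constants $\zeta_\pm$ near $z=\pm\infty$. Change variables by $f$, and integrate $\partial_z(\zeta\circ g)$ along almost every ray. By (2),
$$\int\langle y,\nabla\zeta\rangle\,dV=|S|A(a)(\zeta_+-\zeta_-).\tag{7}$$
So $y$ is divergence-free, with flux $|S|A(a)$ through almost every section $z=\text{const}$.

Next, let $\sigma$ be the volume form of $S$, orient the cones by $du\wedge dz\wedge\sigma$, and let $\psi$ be a smooth compactly supported $(n-3)$-form on $S\times\mathbb R$. The restriction of $g$ to almost every sphere $\{u\}\times S\times\{z\}$ with $u>b$ is of class $W^{1,n}$. Over such a sphere, $g^*d\psi$ has integral $0$ and $g^*\sigma$ has integral $|S|$. Changing variables,
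$$\int X\wedge d\psi=0,\qquad\int_{1<Z<L'-1}X\wedge\sigma=|S|\frac{\cot b-\cot\beta}{K}(L'-2).\tag{8}$$

To treat the two regions together, put $\rho:=\sin a$ and
$$(v,e,p,w):=\begin{cases}\big(y,\ \partial_z,\ \tfrac n{n-1},\ \rho^{-n}\big)&\text{on }T,\\[2pt] \big(r^2X,\ du\wedge dz,\ \tfrac n2,\ r^{-n}\big)&\text{on }E.\end{cases}$$
Then $|e|=1$, and $v=e$ when $f=F$. Write $v_0:=\langle v,e\rangle$ and $v_\perp:=v-v_0e$. The function
$$G:=\frac{|v|^p-pv_0}{p-1}+1$$
is nonnegative and vanishes only at $v=e$. Its second order Taylor polynomial there is
$$G_2:=\frac p2(v_0-1)^2+\frac p{2(p-1)}|v_\perp|^2.$$
Set
$$\mathcal D:=\int_{\Omega_L}wG\,dV,\qquad Q:=\int_{\Omega_L}wG_2\,dV.$$

The next lemma rests on the small oscillation of the derivative of a nearly conformal map (compare [6]), and on a stopping argument of John–Strömberg type [7].

**Lemma 5.** *The integrals of $|v|^2$ over slabs of unit length are uniformly bounded, and*
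$$Q\le(1+o(1))\mathcal D+O(1).$$

**Proof:** On $C_\beta$ put
$$W:=\Big(\Big|\frac v{|v|}-e\Big|+\big|\log|v|\big|\Big)\circ g.$$
The singular values of $Df$ agree up to factors $1+o(1)$, so $|v|^p=(1+o(1))J$. Hence the Jacobian of $g$ lies between $C^{-1}e^{-nW}$ and $Ce^{nW}$.

For $j\in\mathbb Z$, cut each of the sets $\{u\le b,\ j\le z\le j+1\}$ and $\{b\le u\le\beta,\ j\le z\le j+1\}$ into a fixed number of *pieces*, which are uniformly bi-Lipschitz images of a cube. Call the images of dyadic subcubes *cells*. Let $|\cdot|$ be the measure transported from the cube.

We claim that, for some $\gamma=o(1)$, every cell $B$ has a constant $W_B$ with
$$|\{|W-W_B|>\gamma\}\cap B|\le\gamma|B|,\tag{9}$$
and that $W_B=0$ when $B$ is a piece. It suffices to verify this along a subsequence of any sequence of maps and cells with $\alpha,\beta\to\pi/2$.

If the diameters of the cells stay away from zero, Lemma 3 gives $W\to0$ in measure. If they tend to zero, apply Lemma 3 at the scale of the cell. After division by a positive constant, $Dg$ converges in relative measure to a constant rotation. The cells and their images both shrink, so the coordinate directions and metric factors in the definition of $v$ and $e$ are asymptotically constant on them. Therefore $v_0/|v|$ converges in relative measure to a constant, and so does $\log|v|$ after a constant is subtracted. This proves (9).

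Fix a piece, suppose $\gamma<2^{-n-1}$, and let $t\ge\gamma$. Consider the maximal cells in which $\{W>t\}$ has density greater than $2^{-n-1}$. They cover almost all of $\{W>t\}$. None is the whole piece, so in each the density is at most $1/2$. By (9), each has $W_B\le t+\gamma$. Applying (9) again and summing,
$$|\{W>t+2\gamma\}|\le2^{n+1}\gamma\,|\{W>t\}|.$$
Iterating from $t=\tau/2$ gives, for each fixed small $\tau>0$,
$$\int_{W>\tau}e^{(n+2)W}\le o(1)\,|\{\tau/2<W\le\tau\}|.\tag{10}$$

Now return to $C_\alpha$. The left side of (10), times $C$, bounds the integral of $1+|v|^2$ over the corresponding set. This gives the first assertion. Where $\tau/2<W\le\tau$, both $G$ and the Jacobian of $g$ are bounded below in terms of $\tau$. Where $W\le\tau$, we have $G_2\le(1+C\tau)G$.

Sum over the pieces that meet $f(\Omega_L)$. By (5), all but boundedly many of them lie in its closure. We obtain $Q\le(1+C\tau+o(1))\mathcal D+O(1)$, and $\tau$ is arbitrary. ∎

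The displacement of the interface is recorded by $m:=1_T-1_{\{u<a\}}$. This function vanishes for $|u-a|>\delta$, and $(u-a)m\ge0$. The error mentioned in §2 is
$$\Lambda:=\int_{\Omega_L}m\,(\rho^{-n}-r^{-n})\,dV\ge0.$$

**Lemma 6.** *For $\alpha,\beta$ near $\pi/2$ there is $\Gamma>0$, independent of $L$, such that*
$$\mathcal D+\Gamma(1-K'/K)L\le\Lambda+O(1).$$

**Proof:** Put $P:=|S|\rho^{-n}A(a)$ and $N:=|S|(\cot a-\cot\alpha)$. All integrals below are restricted to $\Omega_L$. By (2), (5) and (6),
$$\int_Tw|v|^p\,dV\le PL'/c+O(1),\qquad\int_Ew|v|^p\,dV\le NL'/c+O(1).$$
On $E$ we have $wv_0\,dV=X\wedge\sigma$. So (7), (8) and the first assertion of Lemma 5 give
$$\int_Twv_0\,dV=PL,\qquad\int_Ewv_0\,dV=NL'/c+O(1).$$
Finally $\int w\,dV=(P+N)L+\Lambda$. Substituting in the definition of $\mathcal D$,
$$\mathcal D\le\Gamma(L'/c-L)+\Lambda+O(1),\qquad\Gamma:=(n-1)P-N.$$
By (1), $\Gamma$ tends to
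$$|S|\,\frac{(n-1)/n-\cos^2a_n}{\sin a_n\cos a_n}>0.$$
Now apply Lemma 4. ∎

It remains to show that $\Lambda\le\mathcal D+O(1)$.

## 6. Crossings

Define functions on $S\times\mathbb R$ by
$$\eta:=\int m\,du,\qquad\mu:=\int(u-a)\,m\,du\in[0,\delta^2].$$
For fixed $(\omega,z)$, call a pair $u'<u$ *inverted* when $(u',\omega,z)\in E$ and $(u,\omega,z)\in T$. By (4), both entries lie within $\delta$ of $a$. Let $\nu(\omega,z)$ be the area of the set of inverted pairs.

The part of $T$ in $[a-\delta,a+\delta]$ has length $\delta+\eta$. Integrating $u-(a-\delta)$ over this part measures the pairs $u'<u$ in the interval with $u$ in $T$. Their area is $(\delta+\eta)^2/2+\nu$. Rearranging,
$$\mu=\eta^2/2+\nu.\tag{11}$$

Let $\chi(z)\in[0,1]$ be a smooth cutoff, supported in $[0,L]$, equal to $1$ on $[1,L-1]$, and with $|\chi'|\le2$. Write $\|\cdot\|$ for the norm in $L^2(S\times\mathbb R)$, and put $\kappa:=\frac n2\rho^{-2}\cot a$.

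**Lemma 7.** *We have $\|\chi\mu\|^2\le o(1)\Lambda$ and*
$$\Lambda\le(1+o(1))\,\kappa\|\chi\eta\|^2+o(1)Q+O(1).$$

**Proof:** Expanding $\rho^{-n}-r^{-n}$ about $u=a$,
$$\Lambda=(1+o(1))\,2\kappa\int_{0<z<L}\mu\,d\omega\,dz.$$
This gives the first assertion. By (11), the second will follow from
$$\int\chi\nu\,d\omega\,dz\le C\delta Q+O(1).\tag{12}$$

Write $X=du\wedge(X_0\,dz+X_1)+(\text{terms without }du)$, where $X_1$ is a 1-form on $S$ depending on $u,z$. On $E$,
$$r^2X_0=v_0,\qquad r|X_1|_S\le|v_\perp|.\tag{13}$$
Put $H:=K^{-1}(\cot b-\cot\max(U,b))$. Then $H$ vanishes on $T$, and $d(H\,dZ)=X$ in the sense of distributions. Define
$$\varphi:=\int_0^uH\,\partial_uZ\,du',\qquad\Theta:=\int_0^u(X_0\,dz+X_1)\,du'.$$
Since $H=0$ for $u\le a-\delta$, differentiation gives $d\varphi=H\,dZ-\Theta$. By Lemma 5 and the bound $|Df|^n\le CJ$, the $W^{1,2}$ norms of $\varphi$ on unit slabs are uniformly bounded.

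The field $y$ is divergence-free, square integrable on slabs, and zero for $u>a+\delta$. So we may test it against $\chi\varphi$. Since $Hy=0$, this gives
$$\int\chi\,\Theta(y)\,dV=\int\varphi\,\chi'\,dz(y)\,dV=O(1).$$

The left side is an integral over inverted pairs. Let $s'$ and $s$ be the values of $|v-e|$ at $u'$ and $u$. By (13), the integrand with respect to $\chi\,du'\,du\,d\omega\,dz$ is at least
$$\frac{\sin^{n-2}u}{\sin^2u'}\,(1-s-s'-Css')\ \ge\ C^{-1}-C(s^2+s'^2).$$
Each of $u,u'$ ranges over an interval of length $2\delta$. So the terms $s^2+s'^2$ contribute at most $C\delta Q$, and (12) follows. ∎

## 7. Proof of Theorem 1

In this section $\nabla$, $\operatorname{div}$ and $\Delta$ act on $S$, and 1-forms on $S$ are identified with vector fields.

**Lemma 8.** *Let the functions $\eta,\xi_1,\xi_2,q_3$ and the fields $q_1,q_2$ tangent to $S$ be square integrable on $S\times\mathbb R$. Suppose that $\eta-\xi_2$ has mean zero on almost every sphere, and that*
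$$\Delta(\eta-\xi_1)=\partial_z\operatorname{div}q_1,\qquad\partial_z(\eta-\xi_2)=\operatorname{div}q_2+q_3,\tag{14}$$
*the second equation holding up to a distribution in $z$ alone. Then*
$$\|\eta\|^2\le\|\xi_1\|^2+\|\xi_2\|^2+\frac2{n-2}\|q_1\|^2+\frac{n-1}2\big(\|q_2\|^2+\|q_3\|^2\big).\tag{15}$$

**Proof:** Take Fourier transforms in $z$, with frequency $k$, and expand in orthonormal spherical harmonics. For the constant harmonic, $\hat\eta=\hat\xi_2$.

Any other harmonic $Y$ has eigenvalue $\lambda\ge n-2$. Let $\hat q_1,\hat q_2$ be the coefficients along $\nabla Y/\sqrt\lambda$. Then
$$\sqrt\lambda\,(\hat\eta-\hat\xi_1)=ik\hat q_1,\qquad ik(\hat\eta-\hat\xi_2)=-\sqrt\lambda\,\hat q_2+\hat q_3.$$
Put $t:=2\lambda/(n-2)$, so that $2(\lambda+1)/(n-1)\le t$. By the Cauchy–Schwarz inequality,
$$\frac t{t+k^2}|\hat\eta|^2\le|\hat\xi_1|^2+\frac2{n-2}|\hat q_1|^2,$$
$$\frac{k^2}{t+k^2}|\hat\eta|^2\le|\hat\xi_2|^2+\frac{n-1}2\big(|\hat q_2|^2+|\hat q_3|^2\big).$$
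Add these, sum over $Y$ and integrate over $k$. ∎

We now derive (14) for the function $\eta$ of §6.

**The outer region.** By the first identity in (8), the 1-form $(\int X_0\,du)\,dz+\int X_1\,du$ is closed on $S\times\mathbb R$. So $\nabla\int X_0\,du=\partial_z\int X_1\,du$. By (13),
$$\int X_0\,du=\cot a-\cot\alpha-\int mr^{-2}\,du+\int_E(v_0-1)r^{-2}\,du.$$
Hence the first equation of (14) holds with
$$q_1:=-\rho^2\!\int X_1\,du,\qquad\xi_1^0:=\rho^2\!\int_E(v_0-1)r^{-2}\,du,\qquad\xi_1:=\xi_1^0+\int m\Big(1-\frac{\rho^2}{r^2}\Big)du.$$

**The inner region.** For $u\le a+\delta$ put $\theta(u):=\min\{1,r/\sin(a-\delta)\}$, and put $\theta:=1$ for larger $u$. If $\zeta_0$ is a test function on $S\times\mathbb R$, then $\theta\zeta_0$ is Lipschitz on the cone and can be used in (7). Let $y_u$ and $y_\omega$ be the components of $y$, in orthonormal frames, along $\partial_u$ and along the spheres. We obtain
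$$\partial_z\int_T\theta v_0r^{n-2}\,du+\operatorname{div}\int\theta y_\omega r^{n-3}\,du=\int\theta'y_ur^{n-2}\,du.$$
Let $s:=1_T(v_0-1)$, and let $\bar s(u,z)$ be its mean over $S$. Since $\theta=1$ wherever $m\ne0$, the second equation of (14) holds with
$$q_2:=-\rho^{2-n}\!\int\theta y_\omega r^{n-3}\,du,\qquad q_3:=\rho^{2-n}\!\int\theta'y_ur^{n-2}\,du,$$
$$\xi_2^0:=-\rho^{2-n}\!\int\big(\bar s+\theta(s-\bar s)\big)r^{n-2}\,du,\qquad\xi_2:=\xi_2^0+\int m\Big(1-\frac{r^{n-2}}{\rho^{n-2}}\Big)du.$$
The spherical mean of $\eta-\xi_2$ is that of $\rho^{2-n}\int(m+s)r^{n-2}\,du$. This vanishes because $y$ has flux $|S|A(a)$. Note also that $|\xi_i-\xi_i^0|\le C\mu$ for $i=1,2$.

**Comparison with $Q$.** Written out, $Q$ is $n/2$ times the integral over $S\times(0,L)$ of
$$\int_E\Big(\frac{(v_0-1)^2}2+\frac{|v_\perp|^2}{n-2}\Big)\frac{du}{r^2}+\rho^{-n}\int_T\Big(\frac{(v_0-1)^2}{n-1}+|v_\perp|^2\Big)r^{n-2}\,du.$$
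Apply the Cauchy–Schwarz inequality in $u$. We use (4), (13), the bound $\pi/2-a\le\cot a$, and the bounds $\theta/r,\ |\theta'|\le(1+o(1))/\rho$ on $T$. Up to factors $1+o(1)$,
$$|\xi_1^0|^2\le\rho^4\cot a\int_E(v_0-1)^2\frac{du}{r^2},\qquad|q_1|^2\le\rho^4\cot a\int_E|v_\perp|^2\frac{du}{r^2},$$
$$\int_S|\xi_2^0|^2\le\rho^{4-2n}A(a)\int_S\!\int s^2r^{n-2}\,du,\qquad|q_2|^2+q_3^2\le\rho^{2-2n}A(a)\int_T|v_\perp|^2r^{n-2}\,du.$$
The third estimate also uses the orthogonality of $\bar s$ and $s-\bar s$ on $S$. By (1), $A(a)=(1+o(1))\rho^{n-1}/(n\cos a)$. Therefore
$$(1+o(1))\frac Q\kappa\ \ge\ \frac{\|\chi\xi_1^0\|^2+\frac2{n-2}\|\chi q_1\|^2}{2\cos^2a_n}+\frac n{n-1}\|\chi\xi_2^0\|^2+n\sin^2a_n\big(\|\chi q_2\|^2+\|\chi q_3\|^2\big).$$
Since $a_n>\pi/4$, each coefficient on the right is at least $R_n$ times the corresponding coefficient in (15), where
$$R_n:=\min\Big\{\frac1{2\cos^2a_n},\ \frac n{n-1}\Big\}>1.$$

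**End of the proof.** Multiply $\eta$, the $\xi_i$ and the $q_i$ by $\chi$. Equations (14) persist if we subtract $\chi'\Delta^{-1}\operatorname{div}q_1$ from $\chi\xi_1$ and add $\chi'(\eta-\xi_2)$ to $\chi q_3$. By Lemma 5 these corrections have norm $O(1)$. Lemma 8 and the first assertion of Lemma 7 now give
$$\kappa\|\chi\eta\|^2\le(R_n^{-1}+o(1))Q+o(1)\Lambda+O(1).$$
By Lemmas 5 and 7,
$$\Lambda\le(R_n^{-1}+o(1))\,\mathcal D+O(1).$$

Choose $\varepsilon_n$ so small that the preceding arguments apply and the coefficient of $\mathcal D$ is at most $1$. Lemma 6 then gives $\Gamma(1-K'/K)L\le O(1)$. Letting $L\to\infty$, we find $K'=K$. With Lemmas 1 and 2, this proves Theorem 1. ∎

## 8. Three Dimensions

**Corollary 2.** *Let $n=3$ and $0<\alpha<\pi/2$. Let $K_*(\alpha)$ be the least root in $(1,\infty)$ of*
$$(K-1)\big(K^4+2K^3-(2K+1)\sin^2\alpha\big)^2=4K^3(K^3-\sin^2\alpha)\cos^2\alpha.\tag{16}$$
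*Then $K_I(C_\alpha)\le K_*(\alpha)$, with equality when $\alpha>\pi/2-\varepsilon_3$.*

**Proof:** The left side of (16) is the smaller at $K=1$ and the larger for large $K$, so the root exists. Put $s:=\sin\alpha$ and $\beta=\pi/2$. Then $c=K/s$ and $A(u)=1-\cos u$. For any $K>1$, the first two equations of (2) have a unique solution $a,b\in(0,\pi)$, given by
$$1-\cos b=\frac{2K^3(K-1)}{K^4-s^2},\qquad1+\cos a=K(1+\cos b).$$
The third equation becomes
$$\cos\alpha=\frac{K\cos a-\cos b}{\sin b}=\frac{\sqrt{K-1}\,\big(K^4+2K^3-(2K+1)s^2\big)}{2\sqrt{K^3(K^3-s^2)}},$$
which is equivalent to (16).

For any root $K>1$ we have $a<b$ and $\sin a=(s/K)\sin b$. So $a<\pi/2$, and then $a<\alpha$. The third equation gives $\cot b>0$. Thus Lemma 2 applies, and every such root is an upper bound for $K_I(C_\alpha)$. When $\alpha>\pi/2-\varepsilon_3$, Corollary 1 shows that $K_I(C_\alpha)$ is itself such a root, hence the least. ∎

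## 9. Conclusion

For circular cones near a half-space, in every dimension $n\ge3$, the coefficient of quasiconformality left open by [3] and [5] is given by (2). It is attained by the map (3), or by its inverse in the nonconvex case.

Closeness to a half-space is used chiefly to confine the interface to a thin layer in (4), and to control large deviations in Lemma 5. I expect that equality holds in Corollary 2 for every convex cone, but this is not proved here. As $\alpha\to0$, equation (16) reduces to $K^3+3K^2=8$. Its root $1.3553\ldots$ is therefore the natural conjecture for the inner coefficient of the infinite circular cylinder.
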